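\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of well-posedness for the Stokes-Coriolis system
over a rough surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dalibard and Prange on
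the stationary 3d Stokes-Coriolis system above a bounded Lipschitz graph, with
Dirichlet data of infinite energy. It uses no Dirichlet to Neumann operator, no
expansion of characteristic roots and no induction on local energies. A
reflection argument shows that little energy crosses a horizontal plane placed
far above the roughness, so that a single energy estimate in a large box closes
by absorption. We also describe all the solutions in the class of Dalibard and
Prange. They are parametrized by their horizontal velocity at infinity, which
must be fixed for uniqueness to hold.
\end{abstract}

\section{Introduction}

This note is concerned with the Stokes-Coriolis system
\begin{equation}\label{SC}
\left\{\begin{array}{rll}
-\Delta u+e_3\times u+\na p&=0&\text{in }\Om,\\
\dv u&=0&\text{in }\Om,\\
u|_\Gamma&=u_0.&
\end{array}\right.
\end{equation}
Here $x=(x_h,x_3)\in\R^2\times\R$,
\[
\Om:=\{x_3>\om(x_h)\},\qquad \Gamma:=\{x_3=\om(x_h)\},
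\]
and $\om:\R^2\to\R$ is bounded and Lipschitz. The system is the linear model
for the Ekman layer of a rotating fluid over a rough bottom. Neither $\om$ nor
$u_0=u_0(x_h)$ is assumed to be periodic or to decay, so that one has to work
in uniformly local Sobolev spaces. The closest earlier works are the following.
\begin{itemize}
\item G\'erard-Varet and Masmoudi \cite{GVM} solved the 2d Stokes system in
this setting. They replace the upper part of the domain by a Dirichlet to
Neumann operator, and run an induction on local energies in the manner of
Ladyzhenskaya and Solonnikov \cite{LS}. The same scheme appears in
\cite{KP,HP}.
\item Dalibard and Prange \cite{DP} adapted this scheme to \eqref{SC}. This
requires a detailed study of the roots of a sixth order characteristic
equation, and of a Dirichlet to Neumann operator which is singular at low
frequencies.
\item Dalibard and G\'erard-Varet \cite{DGV} treated the nonlinear system for
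small data and found the decay rate $x_3^{-1/3}$. Their proof relies on the
linear theory of \cite{DP}.
\item For the Stokes system without rotation, Higaki, Prange and Zhuge
\cite{HPZ} avoid the Dirichlet to Neumann operator by means of large-scale
regularity theory and estimates on the Green function of the rough domain.
\end{itemize}
We know of no proof of the result of \cite{DP} other than the original one.

As in \cite{DP}, the data are subject to the compatibility condition
\begin{equation}\label{compat}
u_{0,3}-\na_h\om\cdot u_{0,h}=\na_h\cdot U_h,
\end{equation}
and the solutions to the bounds
\begin{gather}
\sup_{l\in\Z^2}\int_{l+[0,1]^2}\int_{\om(x_h)}^a\big(|u|^2+|\na u|^2\big)<\infty,
\label{class1}\\
\sup_{l\in\Z^2}\int_{l+[0,1]^2}\int_a^\infty|\na^q u|^2<\infty.\label{class2}
\end{gather}
We call $u$ an \emph{admissible solution} if it solves \eqref{SC} for some
distribution $p$, satisfies \eqref{class1} for all $a>\sup\om$, and satisfies
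\eqref{class2} for some $a>\sup\om$ and some integer $q\geq1$.

\begin{theorem}\label{thm}
Let $\om\in W^{1,\infty}(\R^2)$, $u_{0,h}\in H^2_{uloc}(\R^2)^2$ and
$u_{0,3}\in H^1_{uloc}(\R^2)$ satisfy \eqref{compat} with
$U_h\in L^2_{uloc}(\R^2)^2$.
\begin{enumerate}
\item[(i)] There is exactly one admissible solution $u$ which tends to zero as
$x_3\to\infty$. For all $a>\sup\om$ and $q\geq0$ it satisfies
\begin{equation}\label{decay}
|\na^q u(x)|\leq C_{a,q}\,(x_3-\sup\om)^{-(q+1)/3}\qquad\text{for }x_3\geq a.
\end{equation}
In particular, \eqref{class2} holds for every $a>\sup\om$ and every $q\geq1$.
\item[(ii)] Every admissible solution converges as $x_3\to\infty$, uniformly in
$x_h$, to a constant $u^\infty\in\R^2\times\{0\}$. Each such constant is the
limit of exactly one admissible solution.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem 1 of \cite{DP} states existence and uniqueness in the class
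\eqref{class1}--\eqref{class2}, with no condition on $u^\infty$ or on the
pressure. Read literally, the uniqueness part is false. For $\om=0$ and
$u_0=0$, the Ekman spiral
\[
u_1+iu_2=1-e^{-(1+i)x_3/\sqrt2},\qquad u_3=0,\qquad p=-x_2
\]
is a nonzero solution which satisfies both bounds for all $q\geq1$. The
normalization $u^\infty=0$ is implicit in the representation formula of
\cite{DP}, and explicit in \cite{DGV}. By (ii), it removes the only
obstruction to uniqueness in the whole class.
\item In \cite{DP} the field $U_h$ belongs to $H^{1/2}_{uloc}$ and
\eqref{class2} is obtained for $q\geq4$. The case $q=1$ is left open in
\cite[Remark 1.1]{DP}.
\end{itemize}
\end{remark}

The proof has two ingredients.
\begin{enumerate}
\item Above the roughness, we do not solve any boundary value problem: we only
estimate a solution which is already given. After a reflection, it satisfies in
$\R^3$ the scalar equation $(\Delta^3+\pa_3^2)w=h$, with $h$ supported in a
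slab. Parity and incompressibility yield one extra derivative in $h$, and the
decay $x_3^{-1/3}$ follows by scaling.
\item Let $M^2$ be the supremum of the energies of the boxes of height $H$ and
width $2H^2$ lying on the bottom. Because of the decay, the energy flux through
the top of such a box is $O(H^{-1/3}\ln H)M^2$. The lateral flux is
$O(H^{-1})M^2$. Both are absorbed when $H$ is large.
\end{enumerate}

Several elements come from earlier work. The sixth order equation, its scaling
$x_3\sim|x_h|^3$ and the test function \eqref{test} are in \cite{DP}, and our
lifting of $u_0$ is a truncated version of the one used there. The symbol
$|\xi|^6+\xi_3^2$ also appears in \cite{KY}. Decay estimates in the flat
half-space, based on the characteristic roots, are proved in \cite{DGV}. Taking
a supremum over the translates of a large box is the last step of the induction
in \cite{GVM,DP}. Using it for a direct absorption was suggested by
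Sj\"ostrand's proof of his Wiener lemma \cite{Sj}.

No result of these papers is used below. Besides textbook Fourier analysis and
Sobolev theory, we need two classical facts about the pressure
\cite[Chapter I, Propositions 1.1 and 1.2]{Te}. A vector valued distribution on
an open set which vanishes on all divergence free test fields is a gradient
(de Rham). A distribution on a bounded Lipschitz domain whose gradient is in
$H^{-1}$ belongs to $L^2$ (Ne\v cas).

Section \ref{sec:tools} contains the decay estimate and the lifting of the
boundary data. The energy estimate and existence are proved in Section
\ref{sec:existence}, and uniqueness in Section \ref{sec:uniqueness}. One scaling
computation is postponed to the Appendix.

\subsection*{Notations}

After a vertical translation, we assume that $\inf\om>0$. We fix two heights
$a,b$ with
\[
\sup\om<b<a.
\]
For $R\geq1$ and $y\in\R^2$, let $Q_R(y):=y+(-R,R)^2$. For functions $g$ on
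$\R^2$ and $v$ on $\R^3$, we set
\[
\|g\|_R:=\sup_{y\in\R^2}\|g\|_{L^2(Q_R(y))},\qquad
\|v\|_{R,H}:=\sup_{y\in\R^2}\|v\|_{L^2(Q_R(y)\times(0,H))}.
\]
The space $L^2_{uloc}(\R^2)$ is defined by $\|g\|_1<\infty$, and
$H^k_{uloc}(\R^2)$ by the same condition on all derivatives of order at most
$k$. A covering argument and Minkowski's inequality give
\begin{equation}\label{norms}
\|g\|_{2R}\leq2\|g\|_R,\qquad \|g\|_R\leq2R\|g\|_1,\qquad
\|K*g\|_R\leq\|K\|_{L^1(\R^2)}\|g\|_R.
\end{equation}
The first two inequalities also hold for $\|\cdot\|_{R,H}$. We say that $v$ has
\emph{polynomial growth} if $\|v\|_{1,H}=O(H^N)$ as $H\to\infty$ for some $N$.
The \emph{weight} of a multi-index $\alpha\in\N^3$ is
\[
[\alpha]:=\alpha_1+\alpha_2+3\alpha_3.
\]
Constants $C$ may depend on $a$, $b$ and on the order of differentiation, but
never on $R$ or $H$.

\section{Main tools and reduction of the problem}\label{sec:tools}

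\subsection{The Stokes-Coriolis system above the roughness}

\begin{proposition}\label{prop:decay}
Let $v\in L^2_{loc}(\R^3)^3$ be divergence free in $\R^3$, vanish for $x_3<0$
and have polynomial growth. Assume that
\[
-\Delta v+e_3\times v+\na p=0\qquad\text{in }\{x_3>b\}.
\]
Then $v$ and $p$ are smooth in $\{x_3>b\}$, and there is a constant
$v^\infty\in\R^2\times\{0\}$ such that, for all $\alpha\in\N^3$, $z\geq a$ and
$R\geq1$,
\begin{align}
\|\pa^\alpha(v-v^\infty)(\cdot,z)\|_R&\leq Cz^{-(1+[\alpha])/3}\,\|v\|_{R,a},
\label{decayR}\\
\|\pa^\alpha(v-v^\infty)(\cdot,z)\|_{L^\infty(\R^2)}
&\leq Cz^{-(1+[\alpha])/3}\,\|v\|_{1,a}.\label{decayinf}
\end{align}
\end{proposition}

We will invert the operator $L:=\Delta^3+\pa_3^2$ by means of its heat kernel
\[
G_t:=\mathcal F^{-1}\big(e^{-t(|\xi|^6+\xi_3^2)}\big)\in\mathcal S(\R^3),
\qquad t>0.
\]
The following bounds are proved in Appendix \ref{app}.

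\begin{lemma}\label{lem:kernel}
Let $\rho(x):=|x_h|+|x_3|^{1/3}$. For all $\beta\in\N^3$ and $N\in\N$,
\begin{equation}\label{G1}
|\pa^\beta G_t(x)|\leq C_N\,t^{-(5+[\beta])/6}\big(1+t^{-1/6}\rho(x)\big)^{-N}
\qquad\text{for }t\geq1,\ x\in\R^3.
\end{equation}
If $[\beta]\geq2$ and $\delta>0$, then
\begin{equation}\label{G2}
\int_0^\infty|\pa^\beta G_t(x)|\,dt\leq C_\delta\,\rho(x)^{1-[\beta]}
\qquad\text{for }|x|\geq\delta.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Set $b':=(a+b)/2$ and
\[
m(y):=\int_0^a|v(y,s)|\,ds,\qquad\text{so that}\quad
\|m\|_R\leq\sqrt a\,\|v\|_{R,a}.
\]
In this proof, a \emph{layer term} is a function $h$ supported in
$\{|x_3|\leq b'\}$ such that $\int_\R|h(y,s)|\,ds\leq Cm(y)$ for almost every
$y\in\R^2$.

\medskip
\noindent$\bullet$ \emph{Reflection.} Define
\[
w_h(x):=v_h(x_h,|x_3|),\qquad w_3(x):=\sgn(x_3)\,v_3(x_h,|x_3|).
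\]
The field $w$ is the sum of $v$ and of its mirror image. It is therefore a
divergence free tempered distribution. Let
\[
g:=\curl(-\Delta w+e_3\times w)=-\Delta\curl w-\pa_3w.
\]
Then $g=0$ for $x_3>b$. Each component of $g$ is even or odd in $x_3$, so $g$
is supported in $\{|x_3|\leq b\}$. Since $\curl g=\Delta^2w-\pa_3\curl w$, we
have
\begin{equation}\label{Lw}
Lw=(\Delta\curl-\pa_3)\,g.
\end{equation}

\noindent$\bullet$ \emph{Gain of one derivative.} Let
$\theta=\theta(x_3)\in\mathcal C^\infty_0(-b',b')$ be even and equal to $1$
near $[-b,b]$, so that $g=\theta g$. We move $\theta$ inside the derivatives
with the formula
\[
\theta\,\pa^\gamma w=\sum_{j=0}^{\gamma_3}(-1)^j\binom{\gamma_3}{j}
\pa^{\gamma-je_3}\big(\theta^{(j)}w\big).
\]
This gives $g=\sum_{|\gamma|\leq3}\pa^\gamma g_\gamma$, where the $g_\gamma$ are
layer terms. Only the part of $g$ without horizontal derivatives, namely
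$-\pa_3^3(e_3\times w)-\pa_3w$, contributes to $g_0$. Hence
\[
g_0=\theta'''\,e_3\times w+\theta'w.
\]
The vertical component of $g_0$ is $\theta'w_3=\dv(\theta w)$. Its horizontal
components are odd in $x_3$, so that $\int_{-\infty}^{x_3}g_{0,h}$ is a layer
term, whose vertical derivative is $g_{0,h}$. Thus $g$ is a finite sum of
derivatives, of order at least one, of layer terms. All the derivatives in
$\Delta\curl-\pa_3$ have weight at least $3$, and \eqref{Lw} becomes
\begin{equation}\label{Lw2}
Lw=\sum_{[\beta]\geq4}\pa^\beta h_\beta,
\end{equation}
where the sum is finite and the $h_\beta$ are layer terms.

\medskip
\noindent$\bullet$ \emph{Representation formula.} We have $\pa_tG_t=LG_t$, and
$G_t*w\to w$ in $\mathcal S'$ as $t\to0$. By \eqref{Lw2},
\[
w=G_T*w-\sum_\beta\int_0^T\pa^\beta G_t*h_\beta\,dt\qquad\text{in }\mathcal S'(\R^3).
\]
For $t\geq1$, estimate \eqref{G1} with $N=3$ and a summation over unit squares
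yield
\[
|\pa^\beta G_t*h_\beta(x)|
\leq Ct^{-3/2}\int_{\R^2}\frac{m(y)\,dy}{(1+t^{-1/6}|x_h-y|)^3}
\leq Ct^{-7/6}\|m\|_1.
\]
This bound is integrable at infinity. Therefore $G_T*w$ has a limit $P$ in
$\mathcal S'$ as $T\to\infty$, and $LP=\lim G_T*Lw=0$. The symbol of $L$
vanishes only at the origin, so $P$ is a polynomial. For all $\alpha$,
\[
\pa^\alpha(w-P)=-\sum_\beta\int_0^\infty\pa^{\alpha+\beta}G_t*h_\beta\,dt.
\]
If $z\geq a$ and $|s|\leq b'$, then $z-s\geq(1-b'/a)z\geq a-b'$. Using
\eqref{G2} and $[\beta]\geq4$, we obtain
\begin{equation}\label{pointwise}
|\pa^\alpha(v-P)(x_h,z)|\leq
C\int_{\R^2}\frac{m(y)\,dy}{\big(|x_h-y|+z^{1/3}\big)^{3+[\alpha]}}
\qquad\text{for }z\geq a.
\end{equation}
The kernel in \eqref{pointwise} has norm $Cz^{-(1+[\alpha])/3}$ in
$L^1(\R^2)$. With $P$ in place of $v^\infty$, estimate \eqref{decayR} now
follows from \eqref{norms}, and \eqref{decayinf} from a summation over unit
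squares. Since the argument applies to any $a>b$, the field $v$ is smooth in
$\{x_3>b\}$, and so is $p$.

\medskip
\noindent$\bullet$ \emph{The polynomial $P$ is a horizontal constant.} On
$\R^2\times(a,a+1)$, the field $v-P$ is bounded and $v$ is uniformly locally
square integrable. Hence so is the polynomial $P$, which must then be
independent of $x_h$. The equation $LP=0$ reads $P^{(6)}+P''=0$, and comparing
degrees gives $P''=0$. Finally, $G_T$ is even in $x_3$, so $P$ has the same
parities as $w$ and is divergence free. Thus $P_h$ is affine and even, hence
constant, while $P_3$ is constant and odd, hence zero. We set $v^\infty:=P$.
\end{proof}

To bound the oscillation of the pressure on a square of size $R$, we go up to
the height $R^3$.

\begin{corollary}\label{cor:pressure}
In Proposition \ref{prop:decay}, assume that $v^\infty=0$, and let
$a\leq H\leq R^3$. For every square $Q=Q_{2R}(y)$ there is a constant $c$ such
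that
\[
\|p(\cdot,H)-c\|_{L^2(Q)}\leq C\big(1+\ln(R^3/H)\big)\|v\|_{R,a}.
\]
\end{corollary}

\begin{proof}
We have $\na p=\Delta v-e_3\times v$, and in particular $\pa_3p=\Delta v_3$. By
\eqref{decayR}, for $z\geq a$,
\[
\|\na_hp(\cdot,z)\|_{L^2(Q)}\leq Cz^{-1/3}\|v\|_{R,a},\qquad
\|\pa_3p(\cdot,z)\|_{L^2(Q)}\leq Cz^{-1}\|v\|_{R,a}.
\]
Let $c$ be the mean of $p(\cdot,R^3)$ over $Q$. The first bound and the
Poincar\'e-Wirtinger inequality, whose constant on $Q$ is $CR$, give
$\|p(\cdot,R^3)-c\|_{L^2(Q)}\leq C\|v\|_{R,a}$. It remains to integrate the
second bound between $H$ and $R^3$.
\end{proof}

\subsection{The system with a homogeneous boundary condition}

\begin{lemma}\label{lem:lift}
Under the assumptions of Theorem \ref{thm}, there is a divergence free field
$W$ on $\Om$ which satisfies \eqref{class1}, equals $u_0$ on $\Gamma$ and
vanishes for $x_3\geq b$.
\end{lemma}

\begin{proof}
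We first improve the regularity of $U_h$. By \eqref{compat},
$d:=\na_h\cdot U_h$ belongs to $L^2_{uloc}$. The operator
$J:=(1-\Delta_h)^{-1}$ is a convolution with an integrable kernel, so it is
bounded on $L^2_{uloc}$. It then maps $L^2_{uloc}$ into $H^2_{uloc}$, by
interior regularity for the Laplacian. The field $JU_h-\na_hJd$ is therefore in
$H^1_{uloc}$, and its divergence is $(1-\Delta_h)Jd=d$. Hence we may assume
that $U_h\in H^1_{uloc}$.

Let $\Psi:=(x_3-\om)u_{0,h}-U_h$. By \eqref{compat},
\[
\pa_3\Psi=u_{0,h},\qquad
-\na_h\cdot\Psi=u_{0,3}-(x_3-\om)\na_h\cdot u_{0,h}.
\]
Thus $\Psi$, $\pa_3\Psi$ and $\na_h\cdot\Psi$ all satisfy \eqref{class1}. Take
a smooth function $\zeta(x_3)$ equal to $1$ near $(-\infty,\sup\om]$ and to $0$
on $[b,\infty)$. Then $W:=\big(\pa_3(\zeta\Psi),-\na_h\cdot(\zeta\Psi)\big)$ has
the required properties.
\end{proof}

In terms of $v:=u-W$, system \eqref{SC} reads
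\begin{equation}\label{SC0}
\left\{\begin{array}{rll}
-\Delta v+e_3\times v+\na p&=f+\dv F&\text{in }\Om,\\
\dv v&=0&\text{in }\Om,\\
v|_\Gamma&=0,&
\end{array}\right.
\end{equation}
with $f=-e_3\times W$ and $F=\na W$. We extend $v$, $f$ and $F$ by zero outside
$\Om$. The only properties of the source terms that we use are
\begin{equation}\label{source}
f=0\ \text{ and }\ F=0\ \text{ for }x_3>b,\qquad
\mathcal N:=\|f\|_{1,a}+\|F\|_{1,a}<\infty.
\end{equation}

Let $\mathcal X$ be the space of divergence free fields
$v\in H^1_{loc}(\R^3)^3$ which vanish outside $\Om$, have polynomial growth and
satisfy $\|\na v\|_{1,H}<\infty$ for all $H$. Proposition \ref{prop:decay}
applies to every solution $v\in\mathcal X$ of \eqref{SC0}, so that $v^\infty$
is well defined. By the theorem of Ne\v cas, the associated pressure is in
$L^2_{loc}(\overline\Om)$.

\section{Estimates in a thick channel}\label{sec:existence}

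Both existence and uniqueness rest on the following a priori bound.

\begin{proposition}\label{prop:energy}
Assume \eqref{source}, and let $v\in\mathcal X$ be a solution of \eqref{SC0}
with $v^\infty=0$. Then
\[
\|v\|_{1,a}+\|\na v\|_{1,a}\leq C\mathcal N,
\]
where $C$ depends only on $a$ and $b$.
\end{proposition}

We first deduce existence from it, and give its proof in paragraph
\ref{ssec:energy}.

\subsection{Existence}\label{ssec:existence}

Let $f^n$ and $F^n$ be the products of $f$ and $F$ by $\mathbf 1_{|x_h|<n}$.
For $\varepsilon>0$, the Lax-Milgram lemma provides a divergence free field
$v^{n,\varepsilon}\in H^1_0(\Om)^3$ such that
\[
\int_\Om\Big(\na v^{n,\varepsilon}:\na\varphi
+(e_3\times v^{n,\varepsilon}+\varepsilon v^{n,\varepsilon})\cdot\varphi\Big)
=\int_\Om\big(f^n\cdot\varphi-F^n:\na\varphi\big)
\]
for all divergence free $\varphi\in H^1_0(\Om)^3$. By the Poincar\'e inequality
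in $\{0<x_3<a\}$, the right-hand side is at most
$(a\|f^n\|_{L^2}+\|F^n\|_{L^2})\|\na\varphi\|_{L^2}$. Taking
$\varphi=v^{n,\varepsilon}$, we see that $\na v^{n,\varepsilon}$ is bounded in
$L^2(\R^3)$, and hence $v^{n,\varepsilon}$ in $L^6(\R^3)$, uniformly in
$\varepsilon$.

Let $v^n$ be a weak limit as $\varepsilon\to0$. By de Rham's theorem, it solves
\eqref{SC0} with data $f^n,F^n$. Since $\na v^n\in L^2$ and $v^n\in L^6$, it
belongs to $\mathcal X$ and its limit at infinity is zero. Proposition
\ref{prop:energy} and \eqref{decayinf} now give, uniformly in $n$ and for all
$q\geq0$,
\[
\|v^n\|_{1,a}+\|\na v^n\|_{1,a}\leq C\mathcal N,\qquad
|\na^qv^n(x)|\leq C\mathcal N\,x_3^{-(q+1)/3}\quad\text{for }x_3\geq a.
\]
A subsequence converges weakly in $H^1_{loc}(\R^3)$ to a field $v$ which obeys
the same bounds and, by de Rham's theorem again, solves \eqref{SC0}. Then
$u:=v+W$ solves \eqref{SC}, satisfies \eqref{class1} at all heights, and
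satisfies \eqref{decay} for the height $a$ which we have fixed. Since
$2(q+1)/3>1$ for $q\geq1$, it also satisfies \eqref{class2}. It is thus an
admissible solution which tends to zero.

\subsection{Proof of the energy estimate}\label{ssec:energy}

Let $H\geq\max(a,2)$ be a large parameter, and set
\[
R:=H^2,\qquad M:=\|\na v\|_{R,H}.
\]
The quantity $M$ is finite because $v\in\mathcal X$. Since $v$ vanishes at
$x_3=0$, we have $\|v\|_{R,a}\leq aM$.

Fix $y\in\R^2$, and let $Q:=Q_{2R}(y)$ and $D:=Q\times(0,H)$. Choose
$\chi\in\mathcal C^\infty_0(Q)$ such that $0\leq\chi\leq1$, $\chi=1$ on
$Q_R(y)$ and $|\na^j\chi|\leq CR^{-j}$ for $j=1,2$. Following
\cite[Section 3.2]{DP}, we use the test function
\begin{equation}\label{test}
\varphi:=\chi v-(\na_h\chi\cdot V)\,e_3,\qquad
V(x):=\int_0^{x_3}v_h(x_h,s)\,ds.
\end{equation}
It belongs to $H^1(D)$, and it vanishes outside $\Om$ and near the lateral
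sides of $D$. Moreover,
\[
\dv\varphi=0,\qquad (e_3\times v)\cdot\varphi=0.
\]
Recall that $v$ and $p$ are smooth near $\{x_3=H\}$, and that $p$ may be
replaced by $p-c$ for any constant $c$. Testing \eqref{SC0} against $\varphi$
in $D\cap\Om$, we get
\begin{equation}\label{identity}
\begin{aligned}
\int_D\chi|\na v|^2={}&-\int_D\na v:(\na\varphi-\chi\na v)
+\int_D(f\cdot\varphi-F:\na\varphi)\\
&+\int_{Q\times\{H\}}\big(\pa_3v-(p-c)e_3\big)\cdot\varphi
\ =:\ I_1+I_2+I_3.
\end{aligned}
\end{equation}

\noindent$\bullet$ \emph{Lateral term.} We have $\|\na v\|_{L^2(D)}\leq2M$.
Integrating in $x_3$ from $0$, we infer that
\begin{equation}\label{poincare}
\begin{gathered}
\|v\|_{L^2(D)}+\|\na V\|_{L^2(D)}\leq CHM,\qquad \|V\|_{L^2(D)}\leq CH^2M,\\
\|V(\cdot,H)\|_{L^2(Q)}\leq CH^{3/2}M.
\end{gathered}
\end{equation}
Consequently
\[
\|\na\varphi-\chi\na v\|_{L^2(D)}\leq C\Big(\frac HR+\frac{H^2}{R^2}\Big)M
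\leq CH^{-1}M,
\]
and $|I_1|\leq CH^{-1}M^2$.

\medskip
\noindent$\bullet$ \emph{Source term.} The last display also shows that
$\|\na\varphi\|_{L^2(D)}\leq CM$. Hence
$\|\varphi\|_{L^2(Q\times(0,a))}\leq CM$. By \eqref{source} and \eqref{norms},
$|I_2|\leq CR\,\mathcal NM$.

\medskip
\noindent$\bullet$ \emph{Flux through the top.} This is where the assumption
$v^\infty=0$ is used. By \eqref{decayR} and \eqref{poincare},
\[
\|\varphi(\cdot,H)\|_{L^2(Q)}\leq C\Big(H^{-1/3}+\frac{H^{3/2}}R\Big)M
\leq CH^{-1/3}M.
\]
With $c$ chosen as in Corollary \ref{cor:pressure}, that corollary and
\eqref{decayR} give
\[
\|\pa_3v(\cdot,H)\|_{L^2(Q)}+\|p(\cdot,H)-c\|_{L^2(Q)}\leq C(\ln H)M.
\]
Therefore $|I_3|\leq CH^{-1/3}(\ln H)M^2$.

\medskip
We insert these three bounds in \eqref{identity} and take the supremum over
$y$. The result is
\[
M^2\leq C_0H^2\mathcal NM+C_0H^{-1/3}(\ln H)\,M^2,
\]
where $C_0$ depends only on $a$ and $b$. Fix $H$ so large that
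$C_0H^{-1/3}\ln H\leq1/2$. Then $M\leq2C_0H^2\mathcal N$. Since
$\|v\|_{1,a}+\|\na v\|_{1,a}\leq(a+1)M$, Proposition \ref{prop:energy} is
proved.\qed

\section{Uniqueness}\label{sec:uniqueness}

\noindent$\bullet$ \emph{Every admissible solution has a limit.} Let $u$ be
admissible, and suppose that \eqref{class2} holds with the exponent $q$ and the
height $a_0$. For almost every $x_h$, the function $u(x_h,\cdot)$ on
$(a_0,\infty)$ is the sum of a polynomial of degree less than $q$ and of the
$q$-fold primitive of $\pa_3^qu(x_h,\cdot)$ starting from $a_0$. The
coefficients of the polynomial are controlled by its norm in $L^2(a_0,a_0+1)$.
Hence, for $H\geq a_0+1$,
\[
\|u(x_h,\cdot)\|_{L^2(a_0,H)}\leq C_qH^q\Big(\|u(x_h,\cdot)\|_{L^2(a_0,a_0+1)}
+\|\pa_3^qu(x_h,\cdot)\|_{L^2(a_0,\infty)}\Big).
\]
Squaring and integrating over unit squares, we find that $v=u-W$ has
polynomial growth. Together with \eqref{class1} and $v|_\Gamma=0$, this shows
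that $v\in\mathcal X$. By \eqref{decayinf}, $u$ converges uniformly to
$u^\infty:=v^\infty\in\R^2\times\{0\}$.

\medskip
\noindent$\bullet$ \emph{The limit determines the solution.} Let $v$ be the
difference of two admissible solutions with the same limit, extended by zero.
By the previous step $v\in\mathcal X$. It solves \eqref{SC0} with $f=0$, $F=0$,
and $v^\infty=0$. Proposition \ref{prop:energy} gives $v=0$ for $x_3<a$, and
then \eqref{decayinf} gives $v=0$ everywhere. In particular, the solution built
in paragraph \ref{ssec:existence} does not depend on the choice of $a$ and $b$.
It therefore satisfies \eqref{decay} for every $a>\sup\om$, which proves (i).

\medskip
\noindent$\bullet$ \emph{Every horizontal limit is attained.} Let
$u^\infty=(u^\infty_h,0)$. The data $u_0-u^\infty$ satisfy \eqref{compat} with
$U_h+\om\,u^\infty_h$ in place of $U_h$. Let $(u',p')$ be the corresponding
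solution given by (i). Then
\[
u:=u'+u^\infty,\qquad p:=p'-(e_3\times u^\infty)\cdot x
\]
is an admissible solution of \eqref{SC} with limit $u^\infty$. This completes
the proof of Theorem \ref{thm}.\qed

\appendix

\section{Proof of Lemma \ref{lem:kernel}}\label{app}

For $t\geq1$, the change of variables $\xi_h=t^{-1/6}\eta_h$,
$\xi_3=t^{-1/2}\eta_3$ gives
\[
G_t(x)=t^{-5/6}A_t\big(t^{-1/6}x_h,t^{-1/2}x_3\big),\qquad
\widehat{A_t}(\eta)=\exp\Big(-\big(|\eta_h|^2+t^{-2/3}\eta_3^2\big)^3-\eta_3^2\Big).
\]
Each derivative of $\widehat{A_t}$ is bounded by a polynomial independent of
$t\geq1$ times $e^{-|\eta_h|^6-\eta_3^2}$. The family $(A_t)_{t\geq1}$ is thus
bounded in $\mathcal S(\R^3)$, and $|\pa^\beta A_t|\leq C_N(1+\rho)^{-N}$.
Since $\rho(t^{-1/6}x_h,t^{-1/2}x_3)=t^{-1/6}\rho(x)$, this proves \eqref{G1}.

Now take $N=5+[\beta]$. The substitution $t=\rho(x)^6s$ yields
\[
\int_1^\infty|\pa^\beta G_t(x)|\,dt
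\leq C\int_0^\infty\frac{dt}{(t^{1/6}+\rho(x))^N}
=C\rho(x)^{1-[\beta]}\int_0^\infty\frac{ds}{(s^{1/6}+1)^N},
\]
and the last integral is finite when $[\beta]\geq2$.

For $0<t\leq1$, we use the isotropic scaling
\[
G_t(x)=t^{-1/2}B_t(t^{-1/6}x),\qquad
\widehat{B_t}(\eta)=\exp\big(-|\eta|^6-t^{2/3}\eta_3^2\big).
\]
The family $(B_t)_{0<t\leq1}$ is likewise bounded in $\mathcal S(\R^3)$. Since
$N\geq3+|\beta|$,
\[
|\pa^\beta G_t(x)|\leq Ct^{-(3+|\beta|)/6}\big(t^{-1/6}|x|\big)^{-N}\leq C|x|^{-N}.
\]
For $|x|\geq\delta$ we have $\rho(x)\leq C_\delta|x|$, and therefore
$|x|^{-N}\leq C_\delta\,\rho(x)^{1-[\beta]}$. Estimate \eqref{G2}
follows.\qed

\end{document}
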